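\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bU}{\mathbb U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\sK}{\mathscr K}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\title[Massey products and finite monodromy]{Massey products and finite monodromy\\ on fibrations of curves: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

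\begin{document}

\begin{abstract}
Pirola and Torelli proved that a Massey-trivial generated subbundle of the unitary Fujita summand of a fibration of curves has finite monodromy group, and that this group acts faithfully on a set of morphisms from a fibre to a fixed curve. We give an elementary proof. Take the ratio of two flat forms as a coordinate on the fibres. A short computation shows that the Massey products vanish exactly when the coefficients of the forms in this coordinate do not depend on the fibre. These coefficients parametrize the fixed curve, and the set of morphisms is an orbit of the monodromy representation.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the monodromy of a fibration $f:S\to B$ of a smooth complex projective surface over a smooth projective curve, with fibres of genus $g\ge 2$. The second Fujita decomposition \cite{Fuj,CD} writes $f_*\omega_{S/B}=\cU\oplus\cA$, with $\cU$ unitary flat and $\cA$ ample. Catanese and Dettweiler \cite{CD} showed that the monodromy group of $\cU$ can be infinite. Pirola and Torelli \cite{PT} found a local condition that forces finiteness.

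Their condition uses the adjoint image, or Massey product, of Collino and Pirola \cite{CP}. On each smooth fibre, two flat sections $s,s'$ of $\cU$ determine a holomorphic form $m(s,s')$, well defined modulo $s$ and $s'$. A space $W$ of local flat sections, of dimension at least two, is \emph{Massey-trivial} if $m(s,s')\in\langle s,s'\rangle$ for all $s,s'\in W$. The smallest flat subbundle containing such a space is said to be \emph{Massey-trivial generated}. We give a new proof of the following results of \cite{PT}, in which $F$ denotes a smooth fibre.

\begin{theorem}\label{thm:action}
Let $\cM\subset\cU$ be the flat subbundle generated by a Massey-trivial subspace $W$. There are a smooth projective curve $\Sigma$ of genus $g_\Sigma\ge2$ and a set $\sK$ of non-constant morphisms $F\to\Sigma$ on which the monodromy group $G_\cM$ of $\cM$ acts faithfully and transitively.
\end{theorem}

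\begin{theorem}\label{thm:finite}
With the same notation, the following hold.
\begin{itemize}
\item[$(i)$] The set $\sK$ and the group $G_\cM$ are finite.
\item[$(ii)$] The fibre of $\cM$ is contained in $\sum_{k\in\sK}k^*H^0(\omega_\Sigma)\subset H^0(\omega_F)$. It is equal to this sum if $f$ is semistable and $W$ is a maximal Massey-trivial subspace.
\end{itemize}
In particular $\cM$ becomes trivial on the finite \'etale covering of $B$ with group $G_\cM$.
\end{theorem}

These statements contain Theorems 0.1 and 0.2 of \cite{PT}. They also contain its Corollary 0.3, since $(i)$ does not assume semistability. Maximality of $W$ is a standing assumption in the proof in \cite{PT}, and the equality in $(ii)$ can fail without it (Remark \ref{rem:max}).

The proof in \cite{PT} builds an irrational pencil on a covering of $S$ that is not yet known to be finite. It splits the inclusion $\omega_B\subset f_*\Omega^1_S$ by duality and the Leray spectral sequence, and it uses the local invariant cycle theorem to lift flat sections to closed forms. The liftings are corrected until their wedge products vanish. The Castelnuovo--de Franchis theorem for tubular surfaces of Gonz\'alez-Alonso, Stoppino and Torelli \cite{GST}, continued along the covering, then gives the pencil. Finiteness comes from de Franchis' theorem, and the general case from semistable reduction. The extensions to higher dimension by Rizzi and Zucconi \cite{RZ} and by Rizzi \cite{Riz} follow the same plan, and we know of no other proof.

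Our main tool is a formula on the fibres. Put $x=s_2/s_1$, write $s_1=y\,dx$, and let $t$ be a local coordinate on $B$. In the coordinates $(x,t)$ we have
\begin{equation}\label{eq:intro}
\frac{\partial y}{\partial t}=-\frac{\partial^2}{\partial x^2}\left(\frac{m(s_1,s_2)}{s_1}\right).
\end{equation}
The Massey product is trivial exactly when $m(s_1,s_2)/s_1$ is an affine function of $x$, hence exactly when the plane curve traced by $(x,y)$ does not move with $t$. We can therefore define $\Sigma$ from a single fibre. The map from any other fibre to $\Sigma$ is an explicit expression in the flat forms, and it involves no lifting. So there is nothing to glue or to resolve, and faithfulness of the action is immediate. We need none of the theorems listed above, and singular fibres play no role.

Several ingredients are borrowed. The use of closed liftings, and the comparison of the pairs $(s_1,s)$ and $(s_1,s_2+s)$, come from \cite{PT}. The functions $x$ and $y$, and the description of the forms on $\Sigma$ through them, occur in the usual proof of the Castelnuovo--de Franchis theorem (\cite[Chapter X]{Bea}, \cite{GST}), where they are formed from isotropic forms on the surface. Differentiating abelian integrals at a fixed value of a meromorphic function is classical, and related computations describe the period-preserving deformations of spectral curves (see e.g.\ \cite[\S4]{CS}). The lattice argument for $(i)$ is a standard way to prove de Franchis' theorem (cf.\ \cite{Mar}). What we add is the criterion given by \eqref{eq:intro}, and its use in place of the global constructions.

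Section \ref{sec:flat} contains the definitions, Section \ref{sec:criterion} proves the criterion, and Section \ref{sec:proof} proves the two theorems. In Section \ref{sec:app} we apply the construction to bound the order of $G_\cM$ when $W$ is invariant under monodromy.

\medskip
\noindent\textbf{Assumptions and notations.}
Fibrations have connected fibres, and $B^0\subset B$ is the set of regular values of $f$. We fix a contractible open set $A\subset B^0$ and a point $b\in A$, and we put $F=f^{-1}(b)$ and $\pi=\pi_1(B^0,b)$. Angle brackets denote linear spans over $\bC$.

\section{Flat forms and Massey products on fibrations of curves}\label{sec:flat}

In this section we recall the objects that appear in the statements.

\subsection{The unitary summand and its monodromy}
Let $\bU$ be the local system of flat sections of $\cU$. By the construction of $\cU$, the restriction of $\bU$ to $B^0$ is a local subsystem of $R^1f_*\bC$ whose stalks consist of classes of type $(1,0)$. When $f$ is semistable, it is the largest such subsystem (see \cite{CD} or \cite[\S2.1]{GST}).

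Let $T\to B^0$ be the universal covering, and identify $A$ with one of its lifts to $T$. Then $X=S\times_BT\to T$ is a smooth family of curves $F_t$, with $F_b=F$. A \emph{flat form} is a locally constant family of classes in $H^1(F_t,\bC)$, $t\in T$, all of type $(1,0)$. Since the Hodge bundle is a holomorphic subbundle, this is the same as a holomorphic relative $1$-form on $X/T$ with constant periods. Let $V$ be the space of flat forms. For every $t$, the restriction $V\to H^0(\omega_{F_t})$ is injective.

The group $\pi$ acts on $T$ and $X$ by deck transformations, and on $V$ by $\gamma s=(\gamma^{-1})^*s$. Continuation of flat sections identifies $\Gamma(A,\bU)$, with its monodromy action, with a subrepresentation of $V$. This subrepresentation is all of $V$ when $f$ is semistable. The flat bundle $\cM$ generated by a subspace $W\subset\Gamma(A,\bU)$ corresponds to
\[
M=\sum_{\gamma\in\pi}\gamma W\subset V,
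\]
and its fibre at $b$ is $M|_F$. As $\pi$ surjects onto $\pi_1(B,b)$, the group $G_\cM$ is the image of $\pi$ in $\GL(M)$.

\subsection{Liftings and Massey products}
We need liftings only near one smooth fibre, where abelian integrals provide them.

\begin{lemma}\label{lem:lift}
Over a small disc around any point of $T$, each $s\in V$ lifts to a closed holomorphic $1$-form $\tilde s$ on $X$, which depends linearly on $s$.
\end{lemma}

\begin{proof}
Choose a holomorphic section $\sigma$ over the disc. For $q\in F_t$ put $u(q)=\int_{\sigma(t)}^q s$, integrating along a path in $F_t$. When the path varies continuously with $q$, this gives a holomorphic branch of $u$. Two branches differ by a period of $s$, which is constant. Hence $\tilde s=du$ is single-valued. It is closed, and it restricts to $s$ on each fibre.
\end{proof}

We also write $t$ for a local coordinate on $T$. Consider the sequence
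\[
0\longrightarrow\cO_{F_t}\xrightarrow{\ dt\ }\Omega^1_X|_{F_t}\longrightarrow\omega_{F_t}\longrightarrow0 .
\]
If $\tilde s,\tilde s'\in H^0(\Omega^1_X|_{F_t})$ lift $s,s'\in H^0(\omega_{F_t})$, the equation
\[
\tilde s\wedge\tilde s'=m(s,s')\wedge dt
\]
defines a form $m(s,s')\in H^0(\omega_{F_t})$. Other liftings differ by constant multiples of $dt$, so the class of $m(s,s')$ modulo $\langle s,s'\rangle$ does not depend on them. This class is the \emph{Massey product}. For flat forms we compute it with the liftings of Lemma \ref{lem:lift}.

\begin{definition}[\cite{PT}]
A subspace $W\subset V$ with $\dim W\ge2$ is \emph{Massey-trivial} if $m(s,s')\in\langle s,s'\rangle$ on $F_t$, for all $s,s'\in W$ and all $t\in A$. A Massey-trivial subspace of $\Gamma(A,\bU)$ is \emph{maximal} if it lies in no larger Massey-trivial subspace of $\Gamma(A,\bU)$.
\end{definition}

\section{Massey-trivial subspaces and the ratio of two flat forms}\label{sec:criterion}

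In this section we turn Massey-triviality into a differential equation. Fix independent forms $s_1,s_2\in V$. Their ratio $x=s_2/s_1$ is a non-constant rational function on every fibre. For $s\in V$ define $y_s$ by
\[
s=y_s\,dx\qquad\text{on each fibre.}
\]
Let $X^*\subset X$ be the set where the relative forms $s_1$ and $dx$ are both non-zero, and put $F_t^*=F_t\cap X^*$. If $s_i=\phi_i\,dz$ in local coordinates $(z,t)$, the complement of $X^*$ has equation $\phi_1(\phi_1\partial_z\phi_2-\phi_2\partial_z\phi_1)=0$. It is thus an analytic subset meeting each fibre in a finite set, so $X^*$ and all the $F_t^*$ are connected. On $X^*$ the functions $x$ and $y_s$ are holomorphic, and $(x,t)$ are local coordinates. From now on partial derivatives refer to these coordinates.

\begin{proposition}\label{prop:criterion}
A subspace $W\subset V$ containing $s_1$ and $s_2$ is Massey-trivial if and only if $\partial_ty_s=0$ on $X^*$ for every $s\in W$.
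\end{proposition}

\begin{proof}
Write the liftings of Lemma \ref{lem:lift} as $\tilde s=y_s\,dx+v_s\,dt$. Their closedness and the definition of $m$ give
\begin{equation}\label{eq:two}
\partial_ty_s=\partial_xv_s,\qquad m(s,s')=v_{s'}\,s-v_s\,s'.
\end{equation}
If $\partial_ty_s=0$ for all $s\in W$, then each $v_s$ is constant on $F_t^*$, and so $W$ is Massey-trivial.

Conversely, let $W$ be Massey-trivial, and work on $F_t^*$ with $t\in A$. Abbreviate $y_{s_i},v_{s_i}$ to $y_i,v_i$. Since $y_2=xy_1$, the first equation in \eqref{eq:two} gives $\partial_xv_2=x\,\partial_xv_1$. Therefore
\begin{equation}\label{eq:key}
\partial_x\left(\frac{m(s_1,s_2)}{s_1}\right)=\partial_x(v_2-xv_1)=-v_1 .
\end{equation}
By hypothesis $m(s_1,s_2)/s_1=a+cx$ for some constants $a,c$. Hence $v_1=-c$ and $v_2=a$ are constant. For $s\in W\setminus\langle s_1,s_2\rangle$, the form
\[
v_s\,s_1=m(s_1,s)+v_1s=m(s_1,s_2+s)-v_2s_1+v_1(s_2+s)
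\]
then lies in $\langle s_1,s\rangle\cap\langle s_1,s_2+s\rangle=\langle s_1\rangle$. So $v_s$ is constant on $F_t^*$ for every $s\in W$, and $\partial_ty_s=0$ over $A$. This equation says that the holomorphic form $dx\wedge dy_s$ vanishes, so by the identity theorem it holds on all of $X^*$.
\end{proof}

\begin{remark}
Equation \eqref{eq:key} holds for any two independent flat forms, and one more derivative gives \eqref{eq:intro}. The proposition also shows that Massey-triviality over any non-empty open subset of $T$ implies it over all of $T$. So the choice of $A$ is immaterial, and $F$ may be any smooth fibre.
\end{remark}

\section{Proof of the main theorems}\label{sec:proof}

Let $s_1,\dots,s_n$ be a basis of the Massey-trivial subspace $W$. With the notation of Section \ref{sec:criterion}, put $y_i=y_{s_i}$ and consider the holomorphic map
\[
\Phi=(y_1,\dots,y_n):X^*\longrightarrow\bC^n .
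\]
Its restriction to each fibre is given by rational functions, and is non-constant because $y_2/y_1=x$. By Proposition \ref{prop:criterion} we have $\partial_t\Phi=0$.

\subsection*{Proof of Theorem \ref{thm:action}}\leavevmode

\smallskip
\noindent\textbf{Step 1: the fixed curve.}
The Zariski closure $C$ of $\Phi(F_b^*)$ is an irreducible affine curve. Let $\Sigma$ be its smooth projective model. Near a point of $F_b^*$ the map $\Phi$ depends on $x$ alone, so it sends a non-empty open subset of $X^*$ into $C$. Applying the identity theorem to the equations of $C$, we get $\Phi(X^*)\subset C$. Hence $\Phi$ induces a non-constant morphism
\[
h_t:F_t\longrightarrow\Sigma\qquad\text{for every }t\in T.
\]
The coordinates $Y_1,\dots,Y_n$ of $\bC^n$ generate the function field $\bC(\Sigma)$. The rational forms $\alpha_i=Y_i\,d(Y_2/Y_1)$ on $\Sigma$ satisfy
\begin{equation}\label{eq:pull}
h_t^*\alpha_i=y_i\,dx=s_i|_{F_t}.
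\end{equation}
A pole of $\alpha_i$ would pull back to a pole of $s_i$, so the $\alpha_i$ are holomorphic. They are independent because the $s_i$ are, so $g_\Sigma\ge n\ge2$. Moreover
\begin{equation}\label{eq:recover}
Y_i=\frac{\alpha_i}{d(\alpha_2/\alpha_1)},
\end{equation}
so \emph{a non-constant morphism $k:F\to\Sigma$ is determined by the forms $k^*\alpha_1,\dots,k^*\alpha_n$.}

\smallskip
\noindent\textbf{Step 2: the morphisms form a monodromy orbit.}
For $\gamma\in\pi$, the deck transformation $\gamma^{-1}$ maps $F$ isomorphically onto $F_{\gamma^{-1}b}$. Put
\[
k_\gamma=h_{\gamma^{-1}b}\circ\gamma^{-1}:F\longrightarrow\Sigma,\qquad \sK=\{k_\gamma\mid\gamma\in\pi\}.
\]
By \eqref{eq:pull} we have
\begin{equation}\label{eq:orbit}
k_\gamma^*\alpha_i=(\gamma s_i)|_F .
\end{equation}
By Step 1, the map $k_\gamma\mapsto(\gamma s_1,\dots,\gamma s_n)$ is thus a well-defined bijection from $\sK$ to the $G_\cM$-orbit of $(s_1,\dots,s_n)$ in $M^n$. This gives a transitive action of $G_\cM$ on $\sK$, namely $\delta\cdot k_\gamma=k_{\delta\gamma}$. An element acting trivially fixes all the vectors $\gamma s_i$. These span $M$, so the action is faithful. \qed

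\subsection*{Proof of Theorem \ref{thm:finite}}\leavevmode

\smallskip
\noindent\emph{Proof of $(i)$.}
On the first cohomology of a curve use the norm $\|a\|^2=\int a\wedge *\bar a$, computed on harmonic representatives. Pullback by a non-constant morphism $k:F\to\Sigma$ commutes with $*$ and preserves harmonic $1$-forms. Together with the Riemann--Hurwitz formula, this gives
\[
\|k^*a\|^2=\deg k\cdot\|a\|^2\le(g-1)\|a\|^2 .
\]
So, as $k$ varies, the images of a fixed basis of $H^1(\Sigma,\bZ)$ stay in a bounded, hence finite, subset of the lattice $H^1(F,\bZ)$. There are therefore finitely many possibilities for the linear map $k^*:H^1(\Sigma,\bC)\to H^1(F,\bC)$. By Step 1 this map determines $k$. Hence $\sK$ is finite, and so is $G_\cM$, which acts faithfully on it.

\smallskip
\noindent\emph{Proof of $(ii)$.}
The inclusion follows from \eqref{eq:orbit}. For the equality we show that all of $H^0(\omega_\Sigma)$ pulls back to a Massey-trivial space of flat forms.

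Let $\alpha\in H^0(\omega_\Sigma)$, and let $C_{\rm reg}\subset\Sigma$ be the smooth locus of $C$. The open set $\Phi^{-1}(C_{\rm reg})$ omits only finitely many points of each fibre, so it contains a loop representing any given class of $H_1(F_t,\bZ)$. On this open set the $h_t$ are restrictions of the continuous map $\Phi$. Moving the loop to nearby fibres therefore changes its image in $\Sigma$ by a homotopy. So the forms $h_t^*\alpha$ have constant periods, and they define a flat form $h^*\alpha\in V$. By \eqref{eq:pull}, the space $W'=h^*H^0(\omega_\Sigma)$ contains $W$.

Write $\alpha=R\,d(Y_2/Y_1)$ with $R\in\bC(\Sigma)$. Then $y_{h^*\alpha}=R\circ\Phi$ on a dense open subset of $X^*$, so $\partial_ty_{h^*\alpha}=0$. By Proposition \ref{prop:criterion}, $W'$ is Massey-trivial.

If $f$ is semistable, then $W'\subset V=\Gamma(A,\bU)$. If moreover $W$ is maximal, it follows that $W=W'$, so the $\alpha_i$ span $H^0(\omega_\Sigma)$. Now \eqref{eq:orbit} gives $(\gamma W)|_F=k_\gamma^*H^0(\omega_\Sigma)$, and summing over $\gamma$ gives the equality. \qed

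\begin{remark}\label{rem:max}
Maximality, which is also assumed in \cite[Theorem 1.1]{Riz}, cannot be dropped from the equality in $(ii)$, whatever $\Sigma$ and $\sK$ one chooses. Let $S=F\times B$, where $F$ has genus $3$ and simple Jacobian. Any plane $W\subset H^0(\omega_F)$ is Massey-trivial and generates a bundle of rank $2$. But every non-constant morphism from $F$ to a curve of genus at least $2$ is an isomorphism, so the sum in $(ii)$ cannot have dimension $2$.
\end{remark}

\section{An application: the order of the monodromy group}\label{sec:app}

When the whole fibre of $\cM$ is Massey-trivial, formula \eqref{eq:recover} also gives a bound.

\begin{corollary}\label{cor:bound}
If the Massey-trivial subspace $W$ is invariant under monodromy, then
\[
|G_\cM|\le|\Aut\Sigma|\le84(g-1).
\]
\end{corollary}

\begin{proof}
Here $s_1,\dots,s_n$ is a basis of $M$, so $|G_\cM|=|\sK|$ by Step 2. By \eqref{eq:orbit}, each $k_\gamma^*\alpha_i$ lies in $W|_F\subset h_b^*H^0(\omega_\Sigma)$. Then \eqref{eq:recover} gives $k_\gamma^*\bC(\Sigma)\subset h_b^*\bC(\Sigma)$. So $k_\gamma=\tau\circ h_b$ for a non-constant morphism $\tau:\Sigma\to\Sigma$, which is an automorphism because $g_\Sigma\ge2$. This proves the first inequality. The second follows from Hurwitz's bound $|\Aut\Sigma|\le 84(g_\Sigma-1)$, since $g_\Sigma\le g$.
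\end{proof}

For hyperelliptic fibrations, the finiteness of the monodromy of $\cU$ is due to Lu and Zuo \cite[Theorem A.1]{LZ}. The parity argument by which \cite{PT} recovers their result now gives the following.

\begin{corollary}
If the smooth fibres of $f$ are hyperelliptic and $\cU$ has rank at least $2$, then the monodromy group of $\cU$ has order at most $84(g-1)$.
\end{corollary}

\begin{proof}
The hyperelliptic involution $\iota$ of $X/T$ fixes $dt$ and acts as $-1$ on $H^0(\omega_{F_t})$. Compute $m(s,s')$ with the anti-invariant liftings $(\tilde s-\iota^*\tilde s)/2$ and $(\tilde s'-\iota^*\tilde s')/2$. The result is an invariant holomorphic form on $F_t$, hence zero. So Corollary \ref{cor:bound} applies to $W=\Gamma(A,\bU)$.
\end{proof}

\end{document}
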